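\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Local isomorphisms of complete Kac-Moody groups\\
and the level of open subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{theointro}{Theorem}
\newtheorem{corintro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ad}{ad}

\begin{document}
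\maketitle

\begin{abstract}
Two totally disconnected locally compact groups are \textbf{locally
isomorphic} if they have isomorphic open subgroups. We consider this
relation for complete Kac-Moody groups over finite fields whose
characteristic exceeds the absolute values of the off-diagonal Cartan
entries. We determine the best exponent with which the index of an open
subgroup bounds its level in the dimension series, and we show that this
exponent is a local invariant. It follows that groups of a given indefinite
type over different fields are never locally isomorphic, and that the simple
complete Kac-Moody groups over any fixed finite field form infinitely many
local isomorphism classes.
\end{abstract}

\section{Introduction}

Complete Kac-Moody groups over finite fields are locally compact groups which
generalize the Chevalley groups over $\F_q((t))$. By a theorem of Pink
\cite{Pi98}, an absolutely simple, simply connected algebraic group over a
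non-archimedean local field is determined, together with that field, by any
of its compact open subgroups. The \textbf{local isomorphism problem} for
Kac-Moody groups asks how much of the generalized Cartan matrix and of the
ground field can be read off from such a subgroup.

Pink's theorem covers the affine types. Little is known about the indefinite
ones. Caprace and Stulemeijer \cite{CS15} showed that the groups of
irreducible indefinite type and rank at least three have no open subgroup
which is linear over a local field; this separates them from the affine
groups. Caprace, Marquis and Reid \cite{CMR22} proved that many of them are
locally indecomposable. Isomorphisms defined on the whole group were studied
by Marquis (\cite{Ma19}, Proposition H). The characteristic $p$ is an obvious
local invariant, since the groups are locally pro-$p$. Under the hypothesis
$(*)$ below, we know of no earlier result which distinguishes locally between
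two groups of indefinite type in the same characteristic. The purpose of this
paper is to provide an invariant which does so, and to compute it for all
types.

We work with a generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$ and a finite
field $\F_q$ whose characteristic $p$ satisfies
\begin{equation}
p>M_A:=\max_{i\neq j}|a_{ij}|. \tag{$*$}
\end{equation}
This is no restriction when $A$ is simply laced. By a complete Kac-Moody
group we mean any of the usual completions; see Section~\ref{sect:groups}.
Their open pro-$p$ subgroups are finitely generated \cite{CR14}.

Let $P$ be a finitely generated pro-$p$ group with dimension series
$(D_n(P))_{n\geq1}$. The \textbf{level} of an open subgroup $H$ is the least
$n$ such that $D_n(P)\leq H$. Writing $L_P(k)$ for the largest level of an
open subgroup of index at most $p^k$, we define the \textbf{level exponent}
of $P$ by
$$\kappa(P):=\limsup_{k\to\infty}\frac{\log L_P(k)}{\log p^k}.$$
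On the side of the root system, let $h_k$ be the largest height of a root
obtained from a simple root, or from its negative, by at most $k$ simple
reflections. We put
$$\lambda(A):=\lim_{k\to\infty}h_k^{1/k}.$$
These two numbers are related as follows.

\begin{theointro}
Let $G$ be a complete Kac-Moody group of type $A$ over $\F_q$, and assume
$(*)$. Then every open pro-$p$ subgroup $P$ of $G$ satisfies
$$\kappa(P)=\frac{\log\lambda(A)}{\log q}.$$
In particular, this ratio depends only on the local isomorphism class of $G$.
\end{theointro}

For an indecomposable matrix $A$, one has $\lambda(A)>1$ exactly when $A$ is
of indefinite type. This gives a first application, which concerns the ground
field.

\begin{corintro}\label{cor1}
Consider only complete Kac-Moody groups satisfying $(*)$. Let $G$ be one of
indecomposable indefinite type $A$ over $\F_q$. If a group of type $A$ over
$\F_{q'}$ is locally isomorphic to $G$, then $q'=q$. Moreover, the groups of
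arbitrary type which are locally isomorphic to $G$ involve only finitely many
ground fields.
\end{corintro}

For instance, the groups of type $E_{10}$ over the various finite fields lie
in pairwise distinct local isomorphism classes.

The second application concerns the matrix. Let $K_n$ be the $n\times n$
generalized Cartan matrix whose off-diagonal entries all equal $-1$, so that
its Dynkin diagram is the complete graph. It is of indefinite type for
$n\geq4$. In this family, the level exponent determines both parameters.

\begin{corintro}\label{cor2}
Let $m,n\geq4$ and let $q,q'$ be arbitrary prime powers. If a complete
Kac-Moody group of type $K_n$ over $\F_q$ is locally isomorphic to one of
type $K_m$ over $\F_{q'}$, then $n=m$ and $q=q'$. Hence, over every finite
field, the simple complete Kac-Moody groups of indefinite type form
infinitely many local isomorphism classes.
\end{corintro}

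It was shown recently that compactly generated simple locally compact groups
form uncountably many local isomorphism classes \cite{CF26}. Our corollaries
concern the countable subfamily of Kac-Moody groups. They do not amount to a
full solution of the local isomorphism problem, because different matrices
can have the same value of $\lambda$; see Remark~\ref{rem:rank2}.

Bounding the level of a subgroup by its index is a classical theme in the
study of congruence subgroups \cite{Lu95}. The passage from open subgroups to
graded subalgebras is also well established. It was used for groups over
$\F_q[[t]]$ by Lubotzky and Shalev \cite{LS94} and by Ab\'ert, Nikolov and
Szegedy \cite{ANS03}, and graded subalgebras of affine algebras were studied
by Barnea, Shalev and Zelmanov \cite{BSZ98}. Those arguments rely on the loop
algebra structure. In indefinite type there is no such model, and the
brackets between imaginary root spaces in characteristic $p$ are poorly
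understood. We avoid them by degenerating a subalgebra until it is normalized
by a negative simple root vector. A simple reflection then produces a
subalgebra of smaller codimension. The degeneration is of the same kind as
the passage to Borel-fixed ideals in the theory of Hilbert schemes
\cite{Ha66}.

Section~\ref{sect:prelim} collects the facts we need from Kac-Moody theory.
In Section~\ref{sect:level} we check that the level exponent is a local
invariant. Section~\ref{sect:sub} contains the central estimate, on graded
subalgebras of finite codimension. The theorem and Corollary~\ref{cor1} are
proved in Section~\ref{sect:general}, and Corollary~\ref{cor2} in
Section~\ref{sect:complete}.

\section{Preliminaries}\label{sect:prelim}

We refer to \cite{Ka90}, \cite{Ma18} and \cite{Ro16} for background.

The following convention is in force from now on:
\emph{$A=(a_{ij})_{i,j\in I}$ is a generalized Cartan matrix with $I$ finite,
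$p$ is a prime satisfying $(*)$, and $q=p^r$.}

\subsection{Root systems}

\subsubsection{Notation}

Let $Q=\bigoplus_{i\in I}\Z\alpha_i$ be the root lattice. For
$x=\sum x_j\alpha_j\in Q\otimes\R$ we write
$$\hgt(x)=\sum_j x_j,\qquad \|x\|=\sum_j|x_j|,\qquad
\langle x,\alpha_i^\vee\rangle=\sum_j a_{ij}x_j.$$
The Weyl group $W$ is generated by the simple reflections
$s_i:x\mapsto x-\langle x,\alpha_i^\vee\rangle\alpha_i$, and $\ell$ is its
length function. The sets of roots and of positive roots are denoted by
$\Delta$ and $\Delta_+$.

\subsubsection{The growth of real roots}

The coordinates of a root all have the same sign. Therefore
$$h_k=\max\{\|w\alpha_i\| : \ell(w)\leq k,\ i\in I\},$$
which is the largest operator norm of an element of $W$ of length at most
$k$. It follows that $h_{k+l}\leq h_kh_l$. Hence the limit $\lambda(A)$
exists, and
\begin{equation}\label{eq:lambda}
h_k\geq\lambda(A)^k \quad\text{for all } k,\qquad
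1\leq\lambda(A)\leq h_1\leq M_A+1.
\end{equation}
In other words, $\lambda(A)$ is the \textbf{joint spectral radius} of the
simple reflections. The next lemma is the standard renorming of Rota and
Strang \cite{RS60}.

\begin{lem}\label{lem:norm}
For each $\mu>\lambda(A)$ there is a norm $|\cdot|$ on $Q\otimes\R$ such that
$\|x\|\leq|x|$ and $|s_ix|\leq\mu|x|$ for all $x$ and all $i\in I$.
\end{lem}
\begin{proof}
Take $|x|:=\sup_{w\in W}\mu^{-\ell(w)}\|wx\|$. The supremum is finite because
$\mu>\lambda(A)$. The second inequality holds because
$\ell(ws_i)\leq\ell(w)+1$.
\end{proof}

\begin{lem}\label{lem:indef}
Let $A$ be indecomposable. Then $\lambda(A)>1$ if and only if $A$ is of
indefinite type.
\end{lem}
\begin{proof}
In finite or affine type, the integers $\langle\beta,\alpha_i^\vee\rangle$
with $\beta\in\Delta$ are bounded. Thus $h_k=O(k)$.

In indefinite type, apply \cite{Ka90}, Theorem 4.3, to the transpose of $A$.
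It provides positive numbers $v_i$ with sum $1$, and some $\varepsilon>0$,
such that $\sum_iv_ia_{ij}\leq-\varepsilon$ for all $j$. Every positive root
$\beta$ then satisfies
$\sum_iv_i\hgt(s_i\beta)\geq(1+\varepsilon)\hgt(\beta)$. So some $s_i\beta$
is a positive root of height at least $(1+\varepsilon)\hgt(\beta)$. By
iteration, $h_k\geq(1+\varepsilon)^k$.
\end{proof}

\subsection{Kac-Moody algebras}

\subsubsection{Definition}

Let $\fg_\Z$ be Tits' integral form of the derived Kac-Moody algebra of type
$A$. Given a field $\K$ of characteristic $p$, we put
$\fg=\fg_\Z\otimes\K$. This Lie algebra is graded by $Q$, with
finite-dimensional components $\fg_\alpha$. We have $\fg_{\alpha_i}=\K e_i$
and $\fg_{-\alpha_i}=\K f_i$. We set
$$\fn=\fn(\K):=\bigoplus_{\alpha\in\Delta_+}\fg_\alpha
=\bigoplus_{j\geq1}\fn_j,
\qquad\text{where }\fn_j:=\bigoplus_{\hgt(\alpha)=j}\fg_\alpha.$$
An additive subgroup of $\fn$ is called \textbf{graded} if it is the sum of
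its intersections with the $\fn_j$. It is called \textbf{$Q$-graded} if it is
the sum of its intersections with the $\fg_\alpha$.

\subsubsection{The action of $SL_2$}\label{sect:sl2}

Suppose that $\K$ is algebraically closed. The torus
$T=\mathrm{Hom}(Q,\K^\times)$ acts on $\fg$ by automorphisms, with weight
$\alpha$ on $\fg_\alpha$. A subspace of $\fn$ is $T$-stable if and only if it
is $Q$-graded.

Fix $i\in I$. The adjoint representation of the minimal Kac-Moody group
(\cite{Ma18}, Chapter 7) gives a locally finite rational action of $SL_2(\K)$
on $\fg$ by automorphisms. Its diagonal subgroup $T_i$ acts through $T$. Its
two unipotent subgroups $X_\pm=\{x_\pm(t):t\in\K\}$ act by
$$x_+(t)=\sum_{j\geq0}t^j(\ad e_i)^{(j)},\qquad
x_-(t)=\sum_{j\geq0}t^j(\ad f_i)^{(j)},$$
where the divided powers are defined over $\Z$. The group $SL_2(\K)$ contains
an element $s_i^*$ such that $s_i^*\fg_\alpha=\fg_{s_i\alpha}$ for all
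$\alpha$.

For $d\geq1$, let $\fm_i(d)$ be the sum of the root spaces $\fg_\alpha$ such
that the coordinates of $\alpha$ other than the $i$-th add up to $d$. This
space is stable under $T$ and $SL_2(\K)$. It is finite-dimensional, because
both $\alpha$ and $s_i\alpha$ are positive for the roots which occur in it.
The sum $\fm_i:=\bigoplus_{d\geq1}\fm_i(d)$ is an ideal of $\fn$, and
$\fn=\K e_i\oplus\fm_i$.

\subsection{Complete Kac-Moody groups}\label{sect:groups}

\subsubsection{Definition}

Let $G^{\mathrm{ma}}$ be the simply connected Mathieu-Rousseau group of type
$A$ over $\F_q$ (see \cite{Ro16}, or \cite{Ma18}, Chapter 8). It is a locally
compact group which has a $BN$-pair with Weyl group $W$. The unipotent
radical $U$ of its Borel subgroup $B$ is an open pro-$p$ subgroup. The
chambers of the associated building are the cosets $gB$, and the $U$-orbit of
the chamber $wB$ has $q^{\ell(w)}$ elements. Each real root $\beta$ has a
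root group $U_\beta$. We have $wU_\beta w^{-1}=U_{w\beta}$, and
$U_\beta\cap B=\{1\}$ when $\beta$ is negative.

A \textbf{complete Kac-Moody group} of type $A$ over $\F_q$ is a quotient
$G^{\mathrm{ma}}/Z$, where $Z$ is a closed normal subgroup acting trivially
on the building. Under $(*)$, this includes the representation-theoretic
completion of Carbone and Garland and the geometric completion of R\'emy and
Ronan (\cite{Ro16}, 6.3 and Proposition 6.11). The geometric completion is
obtained by taking for $Z$ the whole kernel of the action. It is a simple
group when $A$ is indecomposable of indefinite type (\cite{Ma14},
Theorem A).

\subsubsection{The height filtration}

The group $U$ has a filtration $U=U_1\geq U_2\geq\cdots$ by open normal
subgroups with trivial intersection, where $U_n$ is the subgroup attached to
the roots of height at least $n$. In particular,
$U_\beta\leq U_{\hgt(\beta)}$ for every positive real root $\beta$.

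Apart from the comparison of completions recalled above, the hypothesis $(*)$
enters the proof of the main theorem only through the following result.

\begin{prop}\label{prop:known}
The series $(U_n)_{n\geq1}$ is both the lower central series and the
dimension series of $U$. The associated graded Lie algebra
$\bigoplus_nU_n/U_{n+1}$ is isomorphic to $\fn(\F_q)$, viewed as a Lie
algebra over $\F_p$ and graded by height.
\end{prop}
\begin{proof}
See \cite{Ma19}, Proposition D and its proof, which builds on \cite{Ro16},
Proposition 6.11, and on \cite{CR14}.
\end{proof}

\begin{cor}\label{cor:gen}
For every field $\K$ of characteristic $p$, the Lie algebra $\fn(\K)$ is
generated by the $e_i$.
\end{cor}
\begin{proof}
The Lie algebra of a lower central series is generated in degree one. Apply
Proposition~\ref{prop:known} with $q=p$ and extend scalars.
\end{proof}

\section{The level exponent of a pro-$p$ group}\label{sect:level}

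In this section we show that the level exponent is unchanged on passing to an
open subgroup.

For a finite $p$-group $P$, let $I_P$ be the augmentation ideal of
$\F_p[P]$. The \textbf{dimension subgroups} are
$D_n(P)=\{g\in P: g-1\in I_P^n\}$. For a pro-$p$ group they are defined by
passing to the inverse limit. A continuous epimorphism $P\to P'$ maps
$D_n(P)$ onto $D_n(P')$ (\cite{DDMS}, Chapter 11). In particular, every open
subgroup $H$ of $P$ has a finite level, which we denote by $\lev_P(H)$. If
$P$ is finitely generated, it has finitely many open subgroups of each index,
so that $L_P(k)$ is finite.

\begin{prop}\label{prop:inv}
Let $P$ be a finitely generated pro-$p$ group.
\begin{enumerate}
\item[(i)] If $V$ is an open subgroup of $P$, then $\kappa(V)=\kappa(P)$.
\item[(ii)] If $\pi:P\to P'$ is a continuous epimorphism, then
$\lev_{P'}(H)=\lev_P(\pi^{-1}H)$ for every open subgroup $H$ of $P'$. Hence
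$\kappa(P')\leq\kappa(P)$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (ii) follows from $\pi(D_n(P))=D_n(P')$.

For (i), we may assume by induction that $V$ is normal of index $p$. We claim
that
\begin{equation}\label{eq:D}
D_{pn}(P)\leq D_n(V)\leq D_n(P)\qquad\text{for all }n\geq1.
\end{equation}
It suffices to treat the case where $P$ is finite. The second inclusion is
clear. Let $J=I_V\F_p[P]=\F_p[P]I_V$ be the kernel of $\F_p[P]\to\F_p[P/V]$.
Since $I_{P/V}^p=0$, we have $I_P^p\subseteq J$. Therefore
$$I_P^{pn}\subseteq J^n=\bigoplus_t I_V^n\,t,$$
where $t$ runs through a transversal of $V$ containing $1$. If $g-1$ lies in
$J^n$, then $g\in V$, and so $g-1\in J^n\cap\F_p[V]=I_V^n$. This proves
(\ref{eq:D}).

By (\ref{eq:D}), an open subgroup $H$ of $V$ satisfies
$\lev_V(H)\leq\lev_P(H)$, and an open subgroup $H$ of $P$ satisfies
$\lev_P(H)\leq p\lev_V(H\cap V)$. Thus $L_V(k)\leq L_P(k+1)$ and
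$L_P(k)\leq pL_V(k)$, which gives (i).
\end{proof}

\section{Graded subalgebras of finite codimension}\label{sect:sub}

Our aim here is to bound the degrees in which a graded subalgebra of given
codimension can differ from $\fn$. We first treat subalgebras over an
algebraically closed field. We then descend to the $\F_p$-subalgebras of
$\fn(\F_q)$, which are the ones arising from subgroups.

\subsection{The degeneration}

Let $\K$ be algebraically closed. For a $Q$-graded subalgebra $\fh$ of finite
codimension in $\fn=\fn(\K)$, we set
$$\sigma(\fh):=\sum_{\alpha\in\Delta_+}
\dim\big(\fg_\alpha/(\fh\cap\fg_\alpha)\big)\,\alpha .$$
Thus $\sigma(\fh)$ is the sum of the weights of $\fn/\fh$.

\begin{prop}\label{prop:key}
Let $\fh$ be a $Q$-graded subalgebra of $\fn$ of finite codimension $k\geq1$.
Then there exist $i\in I$ and a $Q$-graded subalgebra $\fh'$ of $\fn$ of
codimension $k-1$ such that $\sigma(\fh)-\alpha_i$ lies on the line segment
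joining $\sigma(\fh')$ to $s_i\sigma(\fh')$.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:gen}, there is an $i$ with $e_i\notin\fh$. As $\fh$ is
$Q$-graded, it is contained in $\fm:=\fm_i$, where it has codimension $k-1$.
The sum of the weights of $\fm/\fh$ is $\tau:=\sigma(\fh)-\alpha_i$.

Choose $d$ such that $\fh$ contains the ideal $\bigoplus_{j>d}\fm_i(j)$, and
let $E$ be the quotient of $\fm$ by this ideal. Then $E$ is a
finite-dimensional Lie algebra, on which $T$ and $SL_2(\K)$ act by
automorphisms as in Section~\ref{sect:sl2}. The sum $\eta$ of the weights of
$E$ is fixed by $s_i$. Let $\bar\fh$ be the image of $\fh$ in $E$, let $c$ be
its dimension, and let $\omega\in\bigwedge^cE$ span the line
$\bigwedge^c\bar\fh$. The vector $\omega$ has weight $\nu:=\eta-\tau$. Write
$$x_-(t)\,\omega=\omega_0+t\omega_1+\dots+t^b\omega_b,
\qquad b\geq0,\quad\omega_b\neq0,$$
where $\omega_j$ has weight $\nu-j\alpha_i$.

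We first construct $\fh'$. The $c$-dimensional subalgebras of $E$ form a
closed subvariety of the Grassmannian, and hence of the projective space of
$\bigwedge^cE$. The point $\K\omega_b$ is the limit of $\K\,x_-(t)\omega$ as
$t\to\infty$, so it corresponds to a subalgebra of $E$. Let $\fk$ be the
preimage of this subalgebra in $\fm$. Since $\omega_b$ is a weight vector,
$\fk$ is $Q$-graded. It has codimension $k-1$ in $\fm$, and the sum of the
weights of $\fm/\fk$ is
$$\eta-(\nu-b\alpha_i)=\tau+b\alpha_i.$$
Comparing the coefficients of $t^b$ in $x_-(u)x_-(t)\omega=x_-(t+u)\omega$,
we see that $X_-$ fixes $\omega_b$. Hence $\fk$ is stable under all the
$x_-(t)$. As $\K$ is infinite, it is also stable under the coefficient of $t$
in $x_-(t)$, which is $\ad f_i$. Consequently $s_i^*\fk$ is a subalgebra of
$\fm$ which is stable under $\ad e_i$, and
$$\fh':=\K e_i\oplus s_i^*\fk$$
is a $Q$-graded subalgebra of $\fn$ of codimension $k-1$. It satisfies
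\begin{equation}\label{eq:ends}
s_i\sigma(\fh')=\tau+b\alpha_i,\qquad
\sigma(\fh')=\tau-\big(b+\langle\tau,\alpha_i^\vee\rangle\big)\alpha_i .
\end{equation}

In view of (\ref{eq:ends}), we are done once we know that
$b+\langle\tau,\alpha_i^\vee\rangle\geq0$. Let $Y$ be the sum of the weight
spaces of $\bigwedge^cE$ for the weights $\nu+j\alpha_i$ with $j\geq-b$. Then
$Y$ contains $X_-\omega$ and is stable under $T_i$ and $X_+$. Since
$X_+T_iX_-$ is Zariski dense in $SL_2(\K)$, the subspace $Y$ contains the
whole orbit $SL_2(\K)\omega$. In particular it contains $s_i^*\omega$, which
is a nonzero vector of weight
$$s_i\nu=\eta-s_i\tau=\nu+\langle\tau,\alpha_i^\vee\rangle\alpha_i.$$
Thus $\langle\tau,\alpha_i^\vee\rangle\geq-b$, as required.
\end{proof}

\subsection{The bound on degrees}

\begin{theo}\label{theo:bound}
For each $\mu>\lambda(A)$ there is a constant $C$ with the following
property. Let $\K$ be a field of characteristic $p$ and let $\fh$ be a graded
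$\K$-subalgebra of $\fn(\K)$ of finite codimension $k$. Then
\begin{enumerate}
\item[(i)] $\fh$ contains $\fn_j$ for all $j>C\mu^k$;
\item[(ii)] $\fh$ is generated by homogeneous elements of degree at most
$C\mu^{k+1}$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $|\cdot|$ be the norm of Lemma~\ref{lem:norm}. Put
$c_0=\max_i|\alpha_i|$ and $C=c_0/(\mu-1)$.

For (i), we may extend scalars and assume that $\K$ is algebraically closed.
Suppose first that $\fh$ is $Q$-graded. If $k=0$, then $\sigma(\fh)=0$. If
$k\geq1$, let $\fh'$ and $i$ be as in Proposition~\ref{prop:key}. By
convexity of the norm,
$$|\sigma(\fh)|\leq c_0+\max\{|\sigma(\fh')|,|s_i\sigma(\fh')|\}
\leq c_0+\mu|\sigma(\fh')|.$$
Induction on $k$ gives $|\sigma(\fh)|\leq C(\mu^k-1)$. Since
$\hgt\sigma(\fh)\leq|\sigma(\fh)|$, we obtain
\begin{equation}\label{eq:sum}
\sum_{j\geq1}j\,\dim(\fn_j/\fh_j)\leq C\mu^k,
\qquad\text{where }\fh_j=\fh\cap\fn_j.
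\end{equation}

Now let $\fh$ be graded. The graded subalgebras which have the same dimension
as $\fh$ in every degree form a nonempty closed subvariety of a finite
product of Grassmannians, and $T$ acts on this variety. By Borel's fixed
point theorem, one of these subalgebras is $Q$-graded. Hence (\ref{eq:sum})
holds for $\fh$ as well, and (i) follows.

For (ii), suppose that $[\fh,\fh]\cap\fh_j\neq\fh_j$. Replace $\fh_j$ by a
hyperplane containing $[\fh,\fh]\cap\fh_j$, and keep the other components of
$\fh$. The resulting subspace contains $[\fh,\fh]$, so it is a graded
subalgebra of $\fn$. It has codimension $k+1$ and does not contain $\fn_j$.
By (i), we have $j\leq C\mu^{k+1}$. Assertion (ii) now follows by induction
on the degree.
\end{proof}

\subsection{Subalgebras over the prime field}

Recall that $q=p^r$. An $\F_q$-subalgebra of $\fn(\F_q)$ with
$\F_p$-codimension $k$ has $\F_q$-codimension $k/r$. The next result shows
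that all $\F_p$-subalgebras obey almost the same bound as these.

\begin{prop}\label{prop:prime}
Let $\mu$ and $C$ be as in Theorem~\ref{theo:bound}. Let $\fh$ be a graded
$\F_p$-subalgebra of $\fn=\fn(\F_q)$ of finite $\F_p$-codimension $k\geq1$.
Then $\fh$ contains $\fn_j$ for all $j>Ck\mu^{k/r+1}$.
\end{prop}
\begin{proof}
Let $\fa$ be the $\F_q$-span of $\fh$, and let
$\fb=\{y\in\fn:\F_q\,y\subseteq\fh\}$. Both are graded $\F_q$-subspaces, and
$\fb\subseteq\fh\subseteq\fa$. Moreover, $\fa$ is a subalgebra of
$\F_q$-codimension at most $k/r$.

For $x\in\fh$, $y\in\fb$ and $t\in\F_q$, we have $t[x,y]=[x,ty]\in\fh$. Thus
$[\fh,\fb]\subseteq\fb$, and $\fb$ is an ideal of $\fa$. If $t_1,\dots,t_r$
is a basis of $\F_q$ over $\F_p$, then $\fb=\bigcap_lt_l^{-1}\fh$. So $\fb$
has $\F_p$-codimension at most $rk$ in $\fn$, whence
$\dim_{\F_q}\fa/\fb\leq k$.

The Lie algebra $\fa/\fb$ is positively graded and finite-dimensional. It is
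therefore nilpotent, of class at most $k$. By Theorem~\ref{theo:bound}(ii),
applied to $\fa$, it is generated in degrees at most $C\mu^{k/r+1}$. Hence it
vanishes in every degree $j>Ck\mu^{k/r+1}$. For these $j$ we also have
$\fn_j\subseteq\fa$, by Theorem~\ref{theo:bound}(i). We conclude that
$\fn_j\subseteq\fb\subseteq\fh$.
\end{proof}

\section{Kac-Moody groups of arbitrary type}\label{sect:general}

\subsection{The value of the level exponent}

We can now prove the theorem stated in the introduction. The upper bound
comes from the preceding section. The lower bound is realized by stabilizers
of chambers.

\begin{theo}\label{theo:main}
Let $G$ be a complete Kac-Moody group of type $A$ over $\F_q$, and let $P$ be
an open pro-$p$ subgroup of $G$. Then $\kappa(P)=\log\lambda(A)/\log q$.
\end{theo}
\begin{proof}
Write $G=G^{\mathrm{ma}}/Z$ and let $\bar U$ be the image of $U$ in $G$. The
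group $P\cap\bar U$ is open in both $P$ and $\bar U$. So
$\kappa(P)=\kappa(\bar U)$ by Proposition~\ref{prop:inv}(i).

Let $\mu>\lambda(A)$, and let $H$ be an open subgroup of $U$ of index $p^k$
with $k\geq1$. By Proposition~\ref{prop:known},
$$\fh:=\bigoplus_{j\geq1}(H\cap U_j)U_{j+1}/U_{j+1}$$
is a graded $\F_p$-subalgebra of $\fn(\F_q)$, and it has codimension $k$. Let
$n$ be the least integer greater than $Ck\mu^{k/r+1}$.
Proposition~\ref{prop:prime} gives $U_j\leq HU_{j+1}$ for all $j\geq n$.
Since $H$ contains $U_j$ for large $j$, it follows that $H$ contains
$U_n=D_n(U)$. Therefore
$$L_U(k)\leq Ck\mu^{k/r+1}+1,$$
and so $\kappa(U)\leq\log\mu/\log q$. Letting $\mu$ tend to $\lambda(A)$ and
using Proposition~\ref{prop:inv}(ii), we obtain
$\kappa(\bar U)\leq\log\lambda(A)/\log q$.

For the reverse inequality, fix $k$. Choose $w\in W$ and $i\in I$ with
$\ell(w)\leq k$ and $\|w\alpha_i\|=h_k$. After replacing $w$ by $ws_i$ if
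necessary, we have $\ell(w)\leq k+1$, and $\beta:=-w\alpha_i$ is a positive
root of height $h_k$. Let $H$ be the stabilizer in $U$ of the chamber $wB$.
It is an open subgroup of index $q^{\ell(w)}$ which contains $U\cap Z$. Since
$w^{-1}U_\beta w=U_{-\alpha_i}$ meets $B$ trivially, $H$ does not contain
$U_\beta$. But $U_\beta\leq U_{h_k}=D_{h_k}(U)$, so $\lev_U(H)>h_k$. By
Proposition~\ref{prop:inv}(ii), the image of $H$ in $\bar U$ has the same
level, and it has the same index. Using (\ref{eq:lambda}), we get
$$L_{\bar U}\big(r(k+1)\big)>h_k\geq\lambda(A)^k .$$
This holds for all $k$, whence $\kappa(\bar U)\geq\log\lambda(A)/\log q$.
\end{proof}

\subsection{The ground field}

\begin{proof}[Proof of Corollary~\ref{cor1}]
By Lemma~\ref{lem:indef} and Theorem~\ref{theo:main}, the open pro-$p$
subgroups of $G$ have level exponent $\kappa=\log\lambda(A)/\log q>0$. In
particular they are infinite. Let $G'$, of type $A'$ over $\F_{q'}$, be
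locally isomorphic to $G$. Then $G'$ has an infinite open pro-$p$ subgroup,
so $q'$ is a power of $p$. Theorem~\ref{theo:main} gives
$$\kappa\log q'=\log\lambda(A').$$
If $A'=A$, this forces $q'=q$. In general we have
$\lambda(A')\leq M_{A'}+1\leq p$ by (\ref{eq:lambda}) and $(*)$, and hence
$q'\leq p^{1/\kappa}$.
\end{proof}

\begin{remark}\label{rem:rank2}
Let $A=\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$ with
$ab>4$. Then $W$ is infinite dihedral, and $s_1s_2$ has trace $ab-2$ and
determinant $1$. Therefore
$$\lambda(A)=\tfrac12\big(\sqrt{ab}+\sqrt{ab-4}\,\big).$$
So, among the rank two groups over a fixed field, the product $ab$ is a local
invariant. Our method does not decide whether the groups with $(a,b)=(1,6)$
and $(a,b)=(2,3)$ are locally isomorphic.
\end{remark}

\section{Kac-Moody groups associated with complete graphs}
\label{sect:complete}

Corollary~\ref{cor2} will follow from a computation of $\lambda(K_n)$ and an
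arithmetic property of these numbers. Throughout this section, $n\geq4$.

\subsection{The growth of the roots}

We identify $Q\otimes\R$ with $\R^n$. The reflection $s_i$ replaces the
coordinate $x_i$ by $\sum_{j\neq i}x_j-x_i$ and leaves the others unchanged.
Composing $s_n$ with a cyclic permutation of the coordinates, we obtain the
linear map
$$R(x_1,\dots,x_n)=(x_1+\dots+x_{n-1}-x_n,\ x_1,\ \dots,\ x_{n-1}),$$
whose characteristic polynomial is
$$F_n(z)=z^n-z^{n-1}-\dots-z+1.$$
Since $F_n(1)=3-n<0$ and $F_n(2)=3$, this polynomial has a root $\lambda_n$
in the interval $(1,2)$.

\begin{lem}\label{lem:salem}
The numbers $\lambda_n$ and $\lambda_n^{-1}$ are simple roots of $F_n$. All
its other roots have modulus $1$.
\end{lem}
\begin{proof}
The map $R$ preserves the symmetric bilinear form with matrix $K_n$, which
has signature $(n-1,1)$. The vectors $x\in\R^n$ such that $R^{-k}x\to0$ as
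$k\to\infty$ form a totally isotropic subspace, whose dimension is therefore
at most $1$. This dimension is the number of roots of $F_n$ of modulus
greater than $1$, counted with multiplicity. The lemma follows because
$z^nF_n(1/z)=F_n(z)$.
\end{proof}

\begin{prop}\label{prop:Kn}
We have $\lambda(K_n)=\lambda_n$.
\end{prop}
\begin{proof}
Write $\lambda=\lambda_n$. Conjugation by a permutation of the coordinates
permutes the simple reflections. So $R^k$ is the product of a permutation
matrix and an element of $W$ of length at most $k$. Since $R^k$ has the
eigenvalue $\lambda^k$, we get $h_k\geq\lambda^k$.

For the upper bound, define $c_1=1$ and $c_{j+1}=\lambda c_j-1$ for
$1\leq j<n$. Then $c_j-c_{j+1}=\lambda^{j-1}(2-\lambda)>0$, and the equation
$F_n(\lambda)=0$ gives $c_n=-1/\lambda$. These relations imply
\begin{equation}\label{eq:eigen}
\sum_jc_j(Rx)_j=\lambda\sum_jc_jx_j,\qquad
\sum_jc_j=\frac{n-3}{\lambda-1}>0 .
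\end{equation}
Let $N(x)$ be the maximum of $\sum_jc_jx_{\pi(j)}$ over all permutations
$\pi$. It is attained when the coordinates are arranged in decreasing order.
The function $N$ is convex and symmetric. Averaging over $\pi$ shows that
$N(x)\geq\frac1n\big(\sum_jc_j\big)\hgt(x)$.

We claim that $N(s_ix)\leq\lambda N(x)$ whenever $x$ has nonnegative
coordinates and $(s_ix)_i\geq x_i$. By symmetry we may assume that
$x_1\geq\dots\geq x_n$. Put
$$z_j=(s_jx)_j=\hgt(x)-2x_j,\qquad z=\max\{z_i,x_1\},\qquad t=x_i-x_n\geq0,$$
and let $y$ be obtained from $x$ by replacing $x_i$ with $z$. As
$x_i\leq z_i\leq z$, the vector $s_ix$ lies on the segment joining $x$ to
$y$. Since $N$ is convex and $N(x)\geq0$, it suffices to show that
$N(y)\leq\lambda N(x)$.

We have $z_n-z\geq t$. Indeed, $z_n-z_i=2t$. If $i=1$, then $z=z_i$. If
$i\neq1$, then $z_n-x_1=x_2+\dots+x_{n-1}-x_n\geq t$. Now the decreasing
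rearrangement of $y$ is $(z,x_1,\dots,x_{i-1},x_{i+1},\dots,x_n)$, while
$Rx=(z_n,x_1,\dots,x_{n-1})$. Hence (\ref{eq:eigen}) yields
$$\lambda N(x)-N(y)=(z_n-z)+\sum_{j=i}^{n-1}c_{j+1}(x_j-x_{j+1})
\geq t+c_nt\geq0,$$
and the claim is proved.

Let $\beta=\pm w\alpha_j$ be a positive root with $\ell(w)\leq k$. Some
element of length at most $k+1$ makes $\beta$ negative; that is, $\beta$ has
depth at most $k+1$. By \cite{BB05}, Lemma 4.6.2, it is obtained from a
simple root by at most $k$ simple reflections, each of which increases the
height. Since $N$ takes the value $1$ on simple roots, the claim gives
$N(\beta)\leq\lambda^k$. Thus $h_k\leq n\lambda^k/\sum_jc_j$, and so
$\lambda(K_n)=\lambda$.
\end{proof}

\subsection{Multiplicative independence}

\begin{prop}\label{prop:indep}
If $4\leq n<m$, then $\lambda_n^a\neq\lambda_m^b$ for all positive integers
$a$ and $b$.
\end{prop}
\begin{proof}
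We have $F_4(1.7)<0$, and $F_{n+1}(\lambda_n)=\lambda_n^n(\lambda_n-2)<0$. It
follows that $1.7<\lambda_4<\lambda_5<\dots<2$. The identity
$(z-1)F_n(z)=z^{n+1}-2z^n+2z-1$ gives
$2-\lambda_n=(2\lambda_n-1)\lambda_n^{-n}$. So the algebraic integer
$\delta:=\lambda_m-\lambda_n$ satisfies
$$0<\delta<3\lambda_n^{-n}.$$

Suppose that $\lambda_n^a=\lambda_m^b$, and let $\theta$ be a complex
embedding of the field $\mathbb{L}=\mathbb{Q}(\lambda_n,\lambda_m)$. Then
$|\theta\lambda_n|^a=|\theta\lambda_m|^b$. By Lemma~\ref{lem:salem}, the pair
$(\theta\lambda_n,\theta\lambda_m)$ is either $(\lambda_n,\lambda_m)$, or
$(\lambda_n^{-1},\lambda_m^{-1})$, or a pair of numbers of modulus $1$. In
particular only one embedding fixes $\lambda_n$. Hence
$\mathbb{L}=\mathbb{Q}(\lambda_n)$, and this field has degree at most $n$.
The first possibility occurs exactly once. So does the second, because
$\lambda_n$ is a unit.

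In the first two cases we have $|\theta\delta|\leq\delta$, and in the third
$|\theta\delta|\leq2$. The norm of $\delta$ from $\mathbb{L}$ to $\mathbb{Q}$
therefore has absolute value at most
$$\delta^2\,2^{n-2}<\frac94\Big(\frac{2}{\lambda_n^2}\Big)^n
<\frac94\,(0.7)^4<1 .$$
This is impossible for a nonzero algebraic integer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The hypothesis $(*)$ holds for $K_n$ and $K_m$ in every characteristic. As in
the proof of Corollary~\ref{cor1}, the two fields have the same
characteristic; say $q=p^r$ and $q'=p^{r'}$. Theorem~\ref{theo:main} and
Proposition~\ref{prop:Kn} give $\lambda_n^{r'}=\lambda_m^{r}$. By
Proposition~\ref{prop:indep} we have $n=m$, and then $r=r'$. For the last
assertion, take the geometric completions of type $K_n$ over $\F_q$ with
$n\geq4$, which are simple by Section~\ref{sect:groups}.
\end{proof}

\end{document}
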